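\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Leq}{\preccurlyeq}
\newcommand{\Geq}{\succcurlyeq}
\newcommand{\NLeq}{\not\preccurlyeq}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\Ts}{\mathfrak{s}}
\newcommand{\Tt}{\mathfrak{t}}
\DeclareMathOperator{\cdim}{cdim}

\title{Optimal coordinates for multichains of Tamari lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tamari lattices; multichains; cubic coordinates; order dimension; thrackles.}

\begin{document}

\begin{abstract}
Combe's cubic coordinates realize the lattice of Tamari intervals of size $n$ in $\mathbb{Z}^{n-1}$. We replace intervals by multichains of $k$ trees. For all $n$ and $k$, we find the least dimension of a cubic realization of the resulting lattice. We then show that its order dimension is in general smaller. We compute it exactly for every even $k$ and for $k=3$. For the other odd values of $k$, we determine within absolute constant factors its difference with the next even case. This difference has order $\sqrt n$ when $k$ is fixed.
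\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An element of the Tamari lattice of size $n$ is described by $n-1$ integers, in such a way that the order is componentwise and each covering relation changes one integer~\cite{HT72,Pal86}. Building on the interval-posets of Ch\^atel and Pons~\cite{CP15}, Combe proved that the same number of integers is enough to describe a pair of comparable trees, with the same two properties~\cite{Com23}. These are the cubic coordinates.
\smallbreak

Coordinates of this kind have since been studied for framing lattices by Berggren and Chenevi\`ere~\cite{BC26}, and for towers of posets by Poliakova~\cite{Pol26}. In another direction, Segovia~\cite{Seg25} expressed the order dimension of an extremal semidistributive lattice as a chromatic number, following ideas of Reading~\cite{Rea03}, and computed it for several relatives of the Tamari lattice.
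\smallbreak

Trees and intervals are the cases $k=1$ and $k=2$ of the lattice $\MC(n,k)$ of multichains of $k$ trees. We ask how many coordinates are needed for an arbitrary $k$. To our knowledge, this has not been studied for $k\geq3$. The answer depends on whether covering relations have to change a single coordinate. If they do, the least number of coordinates is, for all $n\geq3$ and $k\geq2$,
\[
\cdim\MC(n,k)=\lfloor k/2\rfloor+(n-2)\lceil k/2\rceil
\]
(Theorem~\ref{thm:cubic}). The construction is a simple extension of Combe's, and the main point is that it cannot be improved.
\smallbreak

If only the componentwise order is required, fewer coordinates suffice. The order dimension satisfies
\[
\dim\MC(n,2m)=(n-1)+(n-2)+\dots+(n-m)
\]
for $m\leq n-1$, and equals $\binom n2$ for larger $k$ (Theorem~\ref{thm:even}). The odd case behaves differently. For instance,
\[
\dim\MC(n,3)=2n-2-\left\lfloor\frac{\sqrt{8n-7}-1}{2}\right\rfloor .
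\]
More generally, for $L:=n-m-1\geq1$ and $K:=\min(L,m\sqrt L)$, we prove that
\[
\lfloor K/5\rfloor\leq\dim\MC(n,2m+2)-\dim\MC(n,2m+1)\leq 2K
\]
(Theorem~\ref{thm:odd}). Thus, for fixed $k$ and large $n$, an odd length costs almost as much as the next even length. We also obtain the exact value when $n\leq3m+2$. For odd $k\geq5$ and larger $n$, the exact value remains open.
\smallbreak

The odd case is related to coverings of a complete convex geometric graph by thrackles. Fabila-Monroy, Jonsson, Valtr, and Wood~\cite{FJVW18} found the least size of such a covering for $n$ points, namely $n-\lfloor(\sqrt{8n+1}-1)/2\rfloor$. Our formula for $k=3$ is $n-1$ plus their number for $n-1$ points. Lemma~\ref{lem:middle} generalizes a construction of Jonsson~\cite{Jon11}, and our lower bound extends theirs to multiple coverings, by a different method.
\smallbreak

There are three sections. The first one translates our questions into covering problems. The second one deals with cubic realizations, and the third one with the order dimension.

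\subsubsection*{General notations and conventions}
We write $[n]:=\{1,\dots,n\}$ and $x_+:=\max(x,0)$. Tuples of numbers are compared componentwise. We assume throughout that $n\geq3$.

\section{Preliminaries}

\subsection{Realizations of posets}
A \emph{realization} of a finite poset $\mathcal P$ is a map $f:\mathcal P\to\mathbb R^d$ such that $x\Leq y$ if and only if $f(x)\leq f(y)$. It is \emph{cubic} if $f(x)$ and $f(y)$ differ in exactly one coordinate whenever $y$ covers $x$. In~\cite{Pol26}, this is called an order-embedding cubic realization. The least $d$ for which there is a realization is the \emph{order dimension} $\dim\mathcal P$. The least $d$ for which there is a cubic one is denoted by $\cdim\mathcal P$.

\subsection{Tamari diagrams and cubic coordinates}
Let $\Tt$ be a binary tree whose $n$ nodes are numbered in infix order. Let $u_a(\Tt)$ and $v_a(\Tt)$ be the sizes of the right and left subtrees of the node $a$. The words $u(\Tt)$ are the \emph{Tamari diagrams}, characterized by $0\leq u_a\leq n-a$ and $u_{a+j}\leq u_a-j$ for $0\leq j\leq u_a$. The words $v(\Tt)$ are their mirror images. The Tamari order satisfies~\cite{HT72,Pal86}
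\[
\Ts\Leq\Tt\iff u(\Ts)\leq u(\Tt)\iff v(\Ts)\geq v(\Tt).
\]
Its covering relations are the right rotations, and each of them changes one letter of $u$ and one letter of $v$. We denote the least and greatest trees by $\hat0$ and $\hat1$.

We shall use the compatibility criterion of~\cite{CP15,Com23}:
\begin{equation}\label{eq:compat}
\Ts\NLeq\Tt\iff\text{there are }a<b\text{ with }u_a(\Ts)\geq b-a\text{ and }v_b(\Tt)\geq b-a.
\end{equation}
Indeed, no tree has both $b$ below $a$ and $a$ below $b$. Conversely, if $u_a(\Ts)>u_a(\Tt)$, one can take $b:=a+u_a(\Tt)+1$.

For $\Ts\Leq\Tt$ and $p\in[n-1]$, set $c_p(\Ts,\Tt):=u_p(\Ts)-v_{p+1}(\Tt)$. Combe's theorem~\cite[Section~2]{Com23} states that $c$ is a cubic realization of the lattice of Tamari intervals.

\subsection{Multichains and threads}
Let $\MC(n,k)$ be the set of multichains $x=(\Tt_1\Geq\dots\Geq\Tt_k)$ of trees of size $n$, ordered componentwise. It is a sublattice of a power of the Tamari lattice. Its covering relations consist in applying one rotation to one tree. Indeed, if $x\prec y$, then in the first position where they differ, we may replace the tree of $x$ by one of its covers lying below the tree of $y$.
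\smallbreak

An \emph{arc} is a pair $(a,b)$ with $1\leq a<b\leq n$, and its \emph{length} is $b-a$. A \emph{site} is a triple $(a,b,i)$, where $(a,b)$ is an arc and $i\in[k]$ is called the \emph{level}. We write
\[
(a,b,i)\to(a',b',i')\quad\text{if}\quad a\leq a'<b\leq b'\text{ and }i\leq i'.
\]
A \emph{thread} is a set of sites any two of which are related by $\to$ in some direction. Equivalently, it is a chain for the componentwise order in which every first entry is smaller than every second entry. Threads of arcs are defined in the same way, without the levels.
\smallbreak

For an arc $(a,b)$, let $J_{ab}$ be the tree such that the only non-zero letter of $u$ is $u_a=b-a$. Let $M_{ab}$ be the tree such that the only non-zero letter of $v$ is $v_b=b-a$. Then $J_{ab}\Leq\Tt$ if and only if $u_a(\Tt)\geq b-a$, and $\Tt\Leq M_{ab}$ if and only if $v_b(\Tt)\geq b-a$. For a site $z=(a,b,i)$, we define the multichains
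\[
J(z):=(\underbrace{J_{ab},\dots,J_{ab}}_{i},\hat0,\dots,\hat0),\qquad
M(z):=(\underbrace{\hat1,\dots,\hat1}_{i-1},M_{ab},\dots,M_{ab}).
\]

\begin{Lemma}\label{lem:JM}
Let $z,z'$ be sites and $x,y\in\MC(n,k)$.
\begin{enumerate}[label=(\roman*)]
\item One has $J(z)\NLeq M(z')$ if and only if $z'\to z$.
\item If $x\NLeq y$, then there is a site $z$ such that $J(z)\Leq x$ and $y\Leq M(z)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By~\eqref{eq:compat}, $J_{ab}\NLeq M_{a'b'}$ if and only if $a'\leq a<b'\leq b$. These two trees occupy a common position in $J(a,b,i)$ and $M(a',b',i')$ if and only if $i'\leq i$. This gives~(i). For~(ii), apply~\eqref{eq:compat} in a position $i$ where the tree of $x$ is not below the tree of $y$.
\end{proof}

Let $f$ be a realization of $\MC(n,k)$. Since $J(z)\NLeq M(z)$, we can choose for each site $z$ an index $\chi(z)$, its \emph{color}, such that
\begin{equation}\label{eq:color}
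f_{\chi(z)}(J(z))>f_{\chi(z)}(M(z)).
\end{equation}
The next statement is an instance of Segovia's theorem~\cite{Seg25}. We include a direct proof.

\begin{Proposition}\label{prop:threads}
The sites of any given color form a thread. Moreover, $\dim\MC(n,k)$ is the least number of threads covering all sites.
\end{Proposition}

\begin{proof}
If two unrelated sites $z$ and $z'$ had the same color $r$, then Lemma~\ref{lem:JM} would give
\[
f_r(J(z))\leq f_r(M(z'))<f_r(J(z'))\leq f_r(M(z))<f_r(J(z)),
\]
which is absurd. Hence a realization in $\mathbb R^d$ yields a covering by $d$ threads.

Conversely, consider a covering. To each of its threads $z_1<\dots<z_r$, attach the coordinate
\[
g(x):=\max\big(\{0\}\cup\{j:J(z_j)\Leq x\}\big).
\]
These coordinates are order-preserving. If $x\NLeq y$, take $z$ as in Lemma~\ref{lem:JM}(ii) and a thread in which $z=z_j$. Then $g(x)\geq j$. For $l\geq j$ we have $J(z_l)\NLeq M(z_j)$, hence $J(z_l)\NLeq y$. Thus $g(y)<j$.
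\end{proof}

\section{Cubic coordinates for multichains}

\subsection{The optimal cubic realization}
We first build cubic coordinates by grouping the trees in pairs.

\begin{Lemma}\label{lem:cubicup}
For any $k\geq2$, the lattice $\MC(n,k)$ has a cubic realization with $\lfloor k/2\rfloor+(n-2)\lceil k/2\rceil$ integer coordinates.
\end{Lemma}

\begin{proof}
Concatenate the tuples $c(\Tt_{2j},\Tt_{2j-1})$ for $j\leq k/2$. If $k$ is odd, append $u_1(\Tt_k),\dots,u_{n-1}(\Tt_k)$. This is a realization by Combe's theorem. It is cubic since a covering relation is one rotation in one tree. This settles the even case.

For odd $k$, consider the coordinates $\gamma:=c_{n-1}(\Tt_{k-1},\Tt_{k-2})\leq1$ and $\eta:=u_{n-1}(\Tt_k)\in\{0,1\}$. If $\eta=1$, then $u_{n-1}(\Tt_{k-1})=1$, so that $v_n(\Tt_{k-2})=0$ by~\eqref{eq:compat} and $\gamma=1$. Therefore $\gamma=\min(\gamma+\eta,1)$ and $\eta=(\gamma+\eta-1)_+$ are non-decreasing functions of $\gamma+\eta$. We can thus replace these two coordinates by their sum.
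\end{proof}

The colorings which come from cubic realizations have the following additional property.

\begin{Lemma}\label{lem:rigid}
If $f$ is cubic, then each site $(a,b,i)$ has the color of $(a,a+1,i)$ or the color of $(b-1,b,i)$.
\end{Lemma}

\begin{proof}
For $p\in[n]$, let $\Ts^p$ be the tree with diagram $(0,\dots,0,n-p,\dots,1,0)$, where $n-p$ is in position $p$. Thus $\Ts^n=\hat0$ and $\Ts^1=\hat1$. The tree $\Ts^p$ covers $\Ts^{p+1}$, since $u_{p+1}=n-p-1$ forces $u_p\in\{0,n-p\}$. Let
\[
x^p:=(\hat1,\dots,\hat1,\Ts^p,\hat0,\dots,\hat0),
\]
with $\Ts^p$ in position $i$, and let $z:=(a,b,i)$. We have $x^n\Leq M(z)$ and $J(z)\Leq x^1$. By~\eqref{eq:color}, the coordinate $\chi(z)$ increases from $x^{p+1}$ to $x^p$ for some $p\in[n-1]$.

Let $z':=(p,p+1,i)$. Since $u_p(\Ts^p)\geq1$, we have $J(z')\Leq x^p$. Since $u_p(\Ts^{p+1})=0$, we have $v_{p+1}(\Ts^{p+1})\geq1$, so that $x^{p+1}\Leq M(z')$. Hence the coordinate $\chi(z')$ also increases from $x^{p+1}$ to $x^p$. As $f$ is cubic, $\chi(z)=\chi(z')$. Then $z$ and $z'$ are related, which forces $p=a$ or $p=b-1$.
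\end{proof}

\begin{Theorem}\label{thm:cubic}
For any $n\geq3$ and $k\geq2$, one has $\cdim\MC(n,k)=\lfloor k/2\rfloor+(n-2)\lceil k/2\rceil$.
\end{Theorem}

\begin{proof}
Let $f$ be a cubic realization in $\mathbb R^d$. Say that a color has \emph{type} $p$ if it is the color of some site $(p,p+1,i)$. Such sites are unrelated for different values of $p$, so a color has at most one type. Let $d_p$ be the number of colors of type $p$.

Fix $p<q$ in $[n-1]$. By Lemma~\ref{lem:rigid}, each of the $k$ sites $z_i:=(p,q+1,i)$ has a color of type $p$ or $q$. Suppose that $z_i$ and $z_j$ have the same color, with $i<j$. If its type is $p$, it is also the color of $(p,p+1,j)$, which is incomparable with $z_i$. If its type is $q$, it is also the color of $(q,q+1,i)$, which is incomparable with $z_j$. Both cases contradict Proposition~\ref{prop:threads}. Hence $d_p+d_q\geq k$.

Let $\mu:=\min_p d_p$. If $\mu\geq\lceil k/2\rceil$, then $d\geq(n-1)\lceil k/2\rceil$. Otherwise $\mu\leq\lfloor k/2\rfloor$, and
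\[
d\geq\mu+(n-2)(k-\mu)\geq\lfloor k/2\rfloor+(n-2)\lceil k/2\rceil .
\]
Lemma~\ref{lem:cubicup} gives the reverse inequality.
\end{proof}

\subsection{EL-shellability}
The shellability theorem of~\cite{Com23} also extends to multichains, as a consequence of known results.

\begin{Proposition}
For any $k\geq1$, the lattice $\MC(n,k)$ is trim, and therefore EL-shellable.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:JM}, every element is a join of elements $J(z)$ and a meet of elements $M(z)$. There are thus at most $k\binom n2$ irreducible elements of each kind. The Tamari lattice has a chain of length $\binom n2$, so $\MC(n,k)$ has one of length $k\binom n2$. Hence $\MC(n,k)$ is extremal. It is semidistributive, being a sublattice of a power of the Tamari lattice, which is semidistributive~\cite{Urq78}. Finally, extremal semidistributive lattices are trim~\cite[Theorem~1.4]{TW19}, and trim lattices are EL-shellable~\cite{Tho06}.
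\end{proof}

\section{Order dimension}

In this section, $k\in\{2m,2m+1\}$ with $m\geq1$. For $m\leq n-1$, we set
\[
e(n,m):=\sum_{j=1}^m(n-j)=m(n-1)-\binom m2 .
\]

\subsection{Multichains of even length}
We begin with a family of threads which covers all the levels, except possibly the middle one.

\begin{Lemma}\label{lem:outer}
Let $m\leq n-1$ and $m\leq H\leq\binom{m+1}2$. There are $e(n,m)+H-m$ threads covering all sites, except, when $k$ is odd, the sites of level $m+1$ and length greater than $H$.
\end{Lemma}

\begin{proof}
Choose integers $0\leq\varepsilon_j\leq j-1$, for $j\in[m]$, with sum $H-m$. Set $T_0:=0$ and $T_j:=T_{j-1}+1+\varepsilon_j$, so that $T_j\geq j$ and $T_m=H$. For $j\in[m]$ and $1-\varepsilon_j\leq q\leq n-j$, let $C(j,q)$ consist of all the sites of the following four forms:
\begin{enumerate}[label=(\arabic*)]
\item $(a,q+j,j)$ with $a\leq q$;
\item $(q,q+j,i)$ with $j\leq i\leq k-j$;
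\item $(q,b,k-j)$ with $q+j\leq b\leq q+T_j$;
\item $(q+\varepsilon_j,b,k+1-j)$ with $b\geq q+T_j$.
\end{enumerate}
This is a chain, and it is a thread because $q+\varepsilon_j<q+j$. The number of these threads is $\sum_j(n-j+\varepsilon_j)=e(n,m)+H-m$.

Let $(a,b,i)$ be a site of length $\ell$.
\begin{itemize}
\item Suppose that $i\leq m$. If $\ell<i$, the site has form (2) in $C(\ell,a)$. Otherwise, it has form (1) in $C(i,b-i)$.
\item Suppose that $i=k+1-j$ with $j\in[m]$. If $\ell<j$, the site has form (2) in $C(\ell,a)$. If $j\leq\ell\leq T_{j-1}$, it has form (3) in $C(j-1,a)$. If $\ell>T_{j-1}$, it has form (4) in $C(j,a-\varepsilon_j)$.
\item Suppose that $k$ is odd and $i=m+1$. If $\ell\leq m$, the site has form (2) in $C(\ell,a)$. If $m<\ell\leq H$, it has form (3) in $C(m,a)$.\qedhere
\end{itemize}
\end{proof}

\begin{Lemma}\label{lem:antichain}
Let $m\leq n-1$. Then $\dim\MC(n,2m)\geq e(n,m)$ and $\dim\MC(n,2m+1)\geq e(n,m)+\lfloor(n-m)/2\rfloor$.
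\end{Lemma}

\begin{proof}
The sites with $a+b+i=n+m+2$ are pairwise incomparable, so no thread contains two of them. There are $\lfloor(n-|m+1-i|)/2\rfloor$ such sites of level $i$. For $j\in[m]$, the levels $m+1-j$ and $m+j$ together contribute $n-j$. The level $2m+1$, if it exists, contributes $\lfloor(n-m)/2\rfloor$.
\end{proof}

\begin{Theorem}\label{thm:even}
For $1\leq m\leq n-1$, one has $\dim\MC(n,2m)=e(n,m)$. For $k\geq2n-2$, one has $\dim\MC(n,k)=\binom n2$.
\end{Theorem}

\begin{proof}
The first claim follows from Proposition~\ref{prop:threads}, Lemma~\ref{lem:outer} with $H=m$, and Lemma~\ref{lem:antichain}. The dimension is non-decreasing in $k$, since one can repeat a tree. It is at most $\binom n2=e(n,n-1)$, since the sites lying over one arc form a thread. This gives the second claim.
\end{proof}

From now on, $k=2m+1$ and $n\geq m+2$. We write $L:=n-m-1$ and
\[
\delta(n,m):=\dim\MC(n,2m+2)-\dim\MC(n,2m+1)\geq0,
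\]
so that $\dim\MC(n,2m+1)=e(n,m)+L-\delta(n,m)$.

\subsection{Covering the middle level}
The arcs of length greater than $H$ are covered by $n-H-1$ threads, one for each value of the first entry. We save $D$ of them by letting the others pick up their arcs. For $H=1$, this gives the count obtained by Jonsson~\cite{Jon11}.

\begin{Lemma}\label{lem:middle}
Let $H\geq1$ and $D\geq0$ be integers such that
\begin{equation}\label{eq:room}
2D+\sum_{j\geq1}(D-jH)_+\leq n-H-1.
\end{equation}
Then the arcs of length greater than $H$ can be covered by $n-H-1-D$ threads.
\end{Lemma}

\begin{proof}
Let $N:=n-H-1$. We encode the arc $(a,c+H+1)$ by the pair $\langle a,c\rangle$, where $1\leq a\leq c\leq N$. We call $a$ its row and $c$ its column. A chain of pairs is a thread as soon as its largest row exceeds its smallest column by at most $H$.

Let $s_i:=\sum_{j\geq1}(i-jH)_+$. This sequence is non-decreasing and satisfies $s_{i+H}=s_i+i$. Condition~\eqref{eq:room} reads $s_D+D\leq N-D$. For $r\in[N-D]$ and $0\leq j\leq D$, set
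\[
\sigma_j(r):=r+\#\{i\in[D]:s_i+(i-j)_+<r\}.
\]
This is non-decreasing in $j$. The numbers $\sigma_D(r)=r+\#\{i\in[D]:s_i<r\}$ list, in increasing order, the elements of $[N]$ different from the numbers $\rho_j:=s_j+j$ with $j\in[D]$. Moreover, $\rho_j<\sigma_D(r)$ if $s_j<r$. Let $C_r$ consist of
\begin{itemize}
\item the pairs $\langle\rho_j,c\rangle$ with $j\in[D]$, $s_j<r$, and $\sigma_{j-1}(r)\leq c\leq\sigma_j(r)$;
\item all the pairs of the row $\sigma_D(r)$.
\end{itemize}
This is a chain. Its largest row exceeds its smallest column by at most
\[
\sigma_D(r)-\sigma_0(r)=\#\{i\in[D]:s_i<r\leq s_{i+H}\}.
\]
This set contains at most one $i$ in each residue class modulo $H$, so $C_r$ is a thread.

It remains to check that each row $\rho_j$ is covered. The definition of $\sigma$ gives
\[
\sigma_{j-1}(s_j+1)=\rho_j,\qquad \sigma_{j-1}(r+1)=\sigma_j(r)+1\ \text{ for }s_j<r<N-D,\qquad \sigma_j(N-D)=N,
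\]
where the last equality uses $s_D+D\leq N-D$. Hence the threads $C_r$ with $r>s_j$ cover consecutive segments of this row, from the column $\rho_j$ to the column $N$.
\end{proof}

Place these threads at level $m+1$ and add those of Lemma~\ref{lem:outer}. We obtain a covering of all sites by $e(n,m)+L-D$ threads, whence the following result.

\begin{Proposition}\label{prop:construct}
If $m\leq H\leq\binom{m+1}2$ and \eqref{eq:room} holds, then $\delta(n,m)\geq D$.
\end{Proposition}

\subsection{Height functions}
We turn to the upper bound on $\delta(n,m)$. The idea is to project a covering to the plane, to subtract $m$ threads per unit of length, and to count the crossings of what is left. The subtraction makes no sense for the threads themselves, so we perform it on a counting function.

Let $\kappa:=\binom m2$ and $I:=\{(a,b):1\leq a\leq b\leq n\}$. A map $V:I\to\mathbb Z_{\geq0}$ is a \emph{height function} if it satisfies the two conditions below.
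\begin{enumerate}[label=(H\arabic*)]
\item One has $V(a,b)>V(a+1,b-1)$ whenever $b-a>m$.
\item For all $q\in[n]$, $j\geq0$, and $1\leq a_1\leq\dots\leq a_{j+1}=q=b_0\leq\dots\leq b_j\leq n$,
\[
\sum_{i=0}^jV(a_{i+1},b_i)-\sum_{i=1}^jV(a_i,b_i)\leq\kappa .
\]
\end{enumerate}
A map $V$ is \emph{regular} if $V(a,b)-V(a+1,b)$ and $V(a,b)-V(a,b-1)$ belong to $\{0,1\}$ for every arc $(a,b)$.

\begin{Lemma}\label{lem:fold}
If $t$ threads cover all sites, then there is a height function $V$ with $V(1,n)\leq t-e(n,m)$.
\end{Lemma}

\begin{proof}
Apply to each thread the map
\[
(a,b,i)\mapsto\big(a-(m+1-i)_+,\ b+(i-m-1)_+\big),
\]
and discard the images which are not arcs. This map is order-preserving, does not increase the first entry, and does not decrease the second. We thus get a family of $t$ threads of arcs. An arc $(a,b)$ of length $\ell$ is the image of the sites $(a+j,b,m+1-j)$ and $(a,b-j,m+1+j)$ for $0\leq j\leq\min(m,\ell-1)$. These sites are pairwise incomparable. Hence the arc lies in at least $\min(2\ell-1,2m+1)$ threads of the family.

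Let $A(a,b)$ be the number of threads of the family containing an arc $(a',b')$ with $a\leq a'<b'\leq b$, and set
\[
V(a,b):=A(a,b)-m(b-a)+\kappa .
\]
Then $V(1,n)\leq t-e(n,m)$. A thread containing $(a,b)$ is not counted by $A(a+1,b-1)$. For $\ell=b-a\geq2$, we therefore have
\[
A(a,b)\geq A(a+1,b-1)+\min(2\ell-1,2m+1),
\]
which gives (H1). Together with $A(a,a)=0$ and $A(a,a+1)\geq1$, it also gives $A(a,b)\geq\binom{\ell+1}2$ for $\ell\leq m$, that is, $V(a,b)\geq\binom{m-\ell}2\geq0$. By (H1), $V$ is non-negative everywhere.

In the left-hand side of (H2), the term $b-a$ contributes $0$ and the constant $\kappa$ contributes $\kappa$. It is thus enough to show that each non-empty thread contributes at most $0$. Let $A'$ be its contribution to $A$, and let $p$ be the largest first entry of its arcs. If $q\leq p$, then $A'(a_1,b_0)=0$ and $A'(a_{i+1},b_i)\leq A'(a_i,b_i)$ for $i\in[j]$. If $q>p$, then $A'(a_{j+1},b_j)=0$ and $A'(a_i,b_{i-1})\leq A'(a_i,b_i)$ for $i\in[j]$.
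\end{proof}

\begin{Lemma}\label{lem:regular}
For any height function $V_0$, there is a regular height function $V\leq V_0$.
\end{Lemma}

\begin{proof}
Consider the four operators replacing a map $U$ by the minimum of $U(a,b)$ and, respectively,
\[
U(a,b+1),\qquad U(a,b-1)+1,\qquad U(a-1,b),\qquad U(a+1,b)+1,
\]
where a term is ignored if its argument is not in $I$. We claim that they preserve (H2).

If $b_{i-1}=b_i$ or $a_i=a_{i+1}$, two terms of (H2) cancel, and we are left with the inequality for the sequences with $a_i$ and $b_i$ deleted. So it suffices to consider strictly increasing sequences. Let $U'$ be the image of $U$ under one of the first two operators. For $i\in[j]$, write $U'(a_i,b_i)=U(a_i,b_i')+\theta_i$ according to the term achieving the minimum, with $\theta_i\in\{0,1\}$. The numbers $b_i'-b_i$ lie all in $\{0,1\}$ or all in $\{-1,0\}$, so that $q\leq b_1'\leq\dots\leq b_j'$. Moreover,
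\[
U'(a_1,q)\leq U(a_1,q)\quad\text{and}\quad U'(a_{i+1},b_i)\leq U(a_{i+1},b_i')+\theta_i .
\]
Hence (H2) for $U'$ follows from (H2) for $U$ and the sequence $b'$. The last two operators are symmetric, and the claim is proved.

Apply these operators to $V_0$ until none of them has any effect. The result $V$ is non-negative, satisfies (H2), and is the largest regular map below $V_0$. Explicitly,
\[
V(a,b)=\min_{(a',b')\in I}\big(V_0(a',b')+(a'-a)_++(b-b')_+\big),
\]
since the right-hand side is regular, is below $V_0$, and is above every regular map below $V_0$.

To check (H1), let $b-a>m$ and let $(a',b')$ achieve this minimum. If $a'>a$ or $b'<b$, then the same pair shows that $V(a+1,b-1)<V(a,b)$. Otherwise $b'-a'>m$, and
\[
V(a+1,b-1)\leq V_0(a'+1,b'-1)<V_0(a',b')=V(a,b).\qedhere
\]
\end{proof}

\subsection{Sorting networks}
A regular height function defines a network of comparators. Condition (H2) forces this network to reverse almost completely its input, which requires many comparators. As in the zero-one principle for sorting networks~\cite[Section~5.3.4]{Knu98}, we study one threshold at a time.

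\begin{Proposition}\label{prop:sort}
Let $V$ be a regular height function such that $\tau:=V(1,n)\leq n-1$. Then
\[
\binom{n-\tau}2\leq m^2n-m .
\]
\end{Proposition}

\begin{proof}
For an arc $(a,b)$ of length at least $2$, the difference $V(a,b)-V(a+1,b-1)$ is $0$, $1$, or $2$. The arc is a \emph{blank} in the first case and a \emph{switch} in the last one. Let $B$ and $S$ be the numbers of blanks and switches. By (H1), $B\leq(m-1)(n-1)$.
\smallbreak

\noindent\emph{Step 1: the network.}
Start with the word $1\,2\cdots\tau$ and visit the switches in lexicographic order. At a switch $(a,b)$, let
\[
h:=V(a+1,b)=V(a,b)-1=V(a+1,b-1)+1,
\]
and put the letters in positions $h$ and $h+1$ in decreasing order. Among the sets formed by the first letters of the word, only the one of size $h$ can change. Since $V$ is monotone, we get two observations.
\begin{enumerate}[label=(\alph*)]
\item A switch $(a',b')$ with $a'\geq a$ and $b'\leq b$ does not change the set of the first $V(a,b)$ letters.
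\item A switch $(a,b')$ with $b'>b$ does not change the set of the first $V(a+1,b)$ letters.
\end{enumerate}
Let $\pi^a$ be the word obtained after all the switches with first entry less than $a$, and let $\pi:=\pi^n$ be the final word.
\smallbreak

\noindent\emph{Step 2: for each $q\in[n]$, at most $\kappa$ of the first $V(q,n)$ letters of $\pi$ are at most $V(1,q)$.}

Call a letter \emph{small} if it is at most $V(1,q)$. For $a\leq q\leq b$, let $F(a,b)$ be the number of small letters among the first $V(a,b)$ letters of $\pi^a$. Clearly $F(a,q)\leq V(a,q)$ and $F(1,b)\leq V(1,q)$. For $a<q<b$, we claim that
\begin{equation}\label{eq:rec}
F(a+1,b)\leq\max\big(F(a+1,b-1),\ F(a,b)-V(a,b)+V(a+1,b)\big).
\end{equation}
If $V(a+1,b)=V(a+1,b-1)$, then $F(a+1,b)=F(a+1,b-1)$. If $V(a+1,b)=V(a,b)$, then $F(a+1,b)=F(a,b)$ by (a) and (b). Otherwise $(a,b)$ is a switch. By (a) and (b), just after this switch the first $h-1$, $h$, and $h+1$ letters contain respectively $F(a+1,b-1)$, $F(a+1,b)$, and $F(a,b)$ small letters. If the letter in position $h$ is not small, then $F(a+1,b)=F(a+1,b-1)$. If it is small, so is the next one, and $F(a+1,b)=F(a,b)-1$. This proves~\eqref{eq:rec}.

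Let $\Phi(a,b)$ be the maximum of the left-hand side of (H2) over all $j\geq0$ and all sequences $a_1\leq\dots\leq a_{j+1}=a$ and $q=b_0\leq\dots\leq b_j\leq b$. Taking $j=0$ gives $\Phi(a,q)\geq V(a,q)$ and $\Phi(1,b)\geq V(1,q)$. The map $\Phi$ is non-decreasing in $b$. Appending $a+1$ and $b$ to the two sequences gives
\[
\Phi(a+1,b)\geq\Phi(a,b)-V(a,b)+V(a+1,b).
\]
By induction, \eqref{eq:rec} implies $F\leq\Phi$. In particular, $F(q,n)\leq\Phi(q,n)\leq\kappa$ by (H2). By (a), the first $V(q,n)$ letters of $\pi^q$ and of $\pi$ form the same set, which ends this step.
\smallbreak

\noindent\emph{Step 3: a lower bound on $S$.}
For a letter $w$ in position $h$ of $\pi$, set
\[
\beta_w:=\min\{q:V(1,q)\geq w\},\qquad\alpha_w:=\max\{q:V(q,n)\geq h\},\qquad\gamma_w:=\beta_w-\alpha_w-1 .
\]
The letter $w$ is counted in Step 2 exactly when $\beta_w\leq q\leq\alpha_w$. Hence $\sum_w(-\gamma_w)_+\leq\kappa n$. By regularity, $\beta$ takes each value other than $1$ at most once, and $\alpha$ takes each value other than $n$ at most once. The value $n$ is taken $y:=V(n,n)$ times by $\alpha$.

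Consider the pairs $w<w'$ such that $w$ is to the left of $w'$ in $\pi$. They satisfy $\beta_w\leq\beta_{w'}$ and $\alpha_w\geq\alpha_{w'}$, and they are of three kinds.
\begin{itemize}
\item If $\beta_w>\alpha_{w'}$, then $\alpha_{w'}<\beta_w<\beta_{w'}$. Given $w'$, there are at most $(\gamma_{w'})_+$ choices for $w$.
\item If $\beta_w\leq\alpha_{w'}<n$, then $\beta_w\leq\alpha_{w'}<\alpha_w$. Given $w$, there are at most $(-\gamma_w)_+$ choices for $w'$.
\item If $\alpha_{w'}=n$, then $\alpha_w=n$. There are at most $\binom y2$ such pairs.
\end{itemize}
Every other pair is an inversion of $\pi$, and a switch creates at most one inversion. Since $(\gamma_w)_++(-\gamma_w)_+=\gamma_w+2(-\gamma_w)_+$, we obtain
\begin{equation}\label{eq:Slow}
S\geq\binom\tau2-\sum_w\gamma_w-2\kappa n-\binom y2 .
\end{equation}

\noindent\emph{Step 4: an upper bound on $S$.}
Sum $V(a,b)-V(a+1,b-1)$ over the $\binom{n-1}2$ arcs of length at least $2$. The sum telescopes, and gives
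\[
\binom{n-1}2+S-B=\sum_{q=1}^n\big(V(1,q)+V(q,n)\big)-\tau-\sum_{b-a\leq1}V(a,b).
\]
The first sum on the right equals $\sum_w(n+1-\beta_w+\alpha_w)=\tau n-\sum_w\gamma_w$. The last one is at least $\binom y2$, because $V(q-1,q-1)\geq V(q,q)-1$ and $y\leq\tau<n$. Therefore
\[
\binom{n-1}2+S-B\leq\tau(n-1)-\sum_w\gamma_w-\binom y2 .
\]
Comparing with~\eqref{eq:Slow}, we get
\[
\binom{n-\tau}2-(n-1)=\binom{n-1}2+\binom\tau2-\tau(n-1)\leq B+2\kappa n .
\]
Thus $\binom{n-\tau}2\leq m(n-1)+m(m-1)n=m^2n-m$.
\end{proof}

\subsection{Multichains of odd length}
We can now gather our bounds. Recall that
\[
\dim\MC(n,2m+1)=(m+1)n-\binom{m+2}2-\delta(n,m).
\]

\begin{Theorem}\label{thm:odd}
Let $m\geq1$ and $n\geq m+2$. Set $L:=n-m-1$ and $K:=\min(L,m\sqrt L)$.
\begin{enumerate}[label=(\roman*)]
\item The number $\delta(n,1)$ is the largest integer $D\geq0$ such that $\binom{D+2}2\leq n-1$. Equivalently,
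\[
\dim\MC(n,3)=2n-2-\left\lfloor\frac{\sqrt{8n-7}-1}2\right\rfloor .
\]
\item One has $\delta(n,m)\leq\lfloor L/2\rfloor$, with equality if $n\leq3m+2$.
\item One has $\big\lfloor\sqrt{m(m+1)n}\big\rfloor-m(m+1)\leq\delta(n,m)<m\sqrt{2n}-m$.
\item One has $\lfloor K/5\rfloor\leq\delta(n,m)\leq2K$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Write $\delta:=\delta(n,m)$. By Proposition~\ref{prop:threads} and Lemmas~\ref{lem:fold} and~\ref{lem:regular}, there is a regular height function with $V(1,n)\leq L-\delta$. Proposition~\ref{prop:sort} then gives
\begin{equation}\label{eq:main}
\binom{\delta+m+1}2\leq m^2n-m .
\end{equation}
For the lower bounds we use Proposition~\ref{prop:construct}. The sum in~\eqref{eq:room} is at most $\int_0^\infty(D-xH)_+\,dx=D^2/(2H)$.
\smallbreak

(i) For $m=H=1$, Condition~\eqref{eq:room} reads $\binom{D+2}2\leq n-1$, and~\eqref{eq:main} reads $\binom{\delta+2}2\leq n-1$.
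\smallbreak

(ii) The inequality is Lemma~\ref{lem:antichain}. If $n\leq3m+2$, then $D:=\lfloor L/2\rfloor$ is at most $m$, so~\eqref{eq:room} holds with $H=m$.
\smallbreak

(iii) By~\eqref{eq:main}, $(\delta+m)^2<2m^2n$. For the lower bound, take $H:=\binom{m+1}2$ and $D:=\lfloor\sqrt{2Hn}\rfloor-2H$, which we may assume to be non-negative. Then $2D+D^2/(2H)\leq n-2H\leq n-H-1$.
\smallbreak

(iv) If $m\geq\sqrt L$, then $K=L$ and the upper bound follows from (ii). Otherwise $m+1\leq L$, so that $n\leq2L$, and (iii) gives $\delta<2m\sqrt L=2K$. For the lower bound, take
\[
H:=\min\left(\binom{m+1}2,\ m+\lfloor L/2\rfloor\right)\quad\text{and}\quad D:=\lfloor K/5\rfloor .
\]
Then $n-H-1\geq L/2$. Since $2H\geq\min(m^2,L)$, we have $K^2\leq2HL$. Hence $2D+D^2/(2H)\leq2L/5+L/25\leq L/2$.
\end{proof}

The following table gives the first values of $\dim\MC(n,k)$, with $\cdim\MC(n,k)$ in parentheses.
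\[
\begin{array}{c|cccccc}
k\backslash n&3&4&5&6&7&8\\\hline
2&2\ (2)&3\ (3)&4\ (4)&5\ (5)&6\ (6)&7\ (7)\\
3&3\ (3)&4\ (5)&6\ (7)&8\ (9)&9\ (11)&11\ (13)\\
4&3\ (4)&5\ (6)&7\ (8)&9\ (10)&11\ (12)&13\ (14)\\
5&3\ (5)&6\ (8)&8\ (11)&11\ (14)&13\ (17)&16\ (20)\\
6&3\ (6)&6\ (9)&9\ (12)&12\ (15)&15\ (18)&18\ (21)
\end{array}
\]

The bound of Lemma~\ref{lem:antichain} is attained for every even $k\leq2n-2$. For each fixed odd $k\geq3$, Theorem~\ref{thm:odd} shows that it falls short by $n/2-O(\sqrt n)$. For fixed $m$ and large $n$, the two estimates of (iii) differ asymptotically by the factor $\sqrt{2m/(m+1)}$, which is $1$ for $m=1$ and always less than $\sqrt2$. We do not know the limit of $\delta(n,m)/\sqrt n$, if it exists, for any $m\geq2$.

\begin{thebibliography}{FJVW18}

\bibitem[BC26]{BC26}
J.~Berggren and C.~Chenevi\`ere.
\newblock Extended abstract: Canonical join complex and cubical coordinates for all framing lattices.
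\newblock arXiv:2605.15319, 2026.

\bibitem[Com23]{Com23}
C.~Combe.
\newblock Geometric realizations of Tamari interval lattices via cubic coordinates.
\newblock {\em Order}, 40(3):589--621, 2023. arXiv:1904.00658.

\bibitem[CP15]{CP15}
G.~Ch\^atel and V.~Pons.
\newblock Counting smaller elements in the Tamari and $m$-Tamari lattices.
\newblock {\em J. Combin. Theory Ser. A}, 134:58--97, 2015.

\bibitem[FJVW18]{FJVW18}
R.~Fabila-Monroy, J.~Jonsson, P.~Valtr, and D.~R. Wood.
\newblock The exact chromatic number of the convex segment disjointness graph.
\newblock arXiv:1804.01057, 2018.

\bibitem[HT72]{HT72}
S.~Huang and D.~Tamari.
\newblock Problems of associativity: A simple proof for the lattice property of systems ordered by a semi-associative law.
\newblock {\em J. Combin. Theory Ser. A}, 13:7--13, 1972.

\bibitem[Jon11]{Jon11}
J.~Jonsson.
\newblock The exact chromatic number of the convex segment disjointness graph.
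\newblock Preprint, 2011.

\bibitem[Knu98]{Knu98}
D.~E. Knuth.
\newblock {\em The Art of Computer Programming, Volume 3: Sorting and Searching}.
\newblock Addison-Wesley, second edition, 1998.

\bibitem[Pal86]{Pal86}
J.~M. Pallo.
\newblock Enumerating, ranking and unranking binary trees.
\newblock {\em Comput. J.}, 29(2):171--175, 1986.

\bibitem[Pol26]{Pol26}
D.~Poliakova.
\newblock Lifting cubic realizations of weak orders in types A and B.
\newblock arXiv:2604.20708, 2026.

\bibitem[Rea03]{Rea03}
N.~Reading.
\newblock The order dimension of the poset of regions in a hyperplane arrangement.
\newblock {\em J. Combin. Theory Ser. A}, 104(2):265--285, 2003.

\bibitem[Seg25]{Seg25}
A.~Segovia.
\newblock Extremality in semidistributive lattices.
\newblock arXiv:2511.18540, 2025.

\bibitem[Tho06]{Tho06}
H.~Thomas.
\newblock An analogue of distributivity for ungraded lattices.
\newblock {\em Order}, 23:249--269, 2006.

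\bibitem[TW19]{TW19}
H.~Thomas and N.~Williams.
\newblock Rowmotion in slow motion.
\newblock {\em Proc. Lond. Math. Soc.}, 119(5):1149--1178, 2019.

\bibitem[Urq78]{Urq78}
A.~Urquhart.
\newblock A topological representation theory for lattices.
\newblock {\em Algebra Universalis}, 8:45--58, 1978.

\end{thebibliography}

\end{document}
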